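# Complete spin-down of a fast rotor in a Bose liquid at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecule rotating in a Bose liquid can hand its angular momentum to the excitations of the medium. A one-phonon variational treatment of the angulon Hamiltonian has indicated that this exchange freezes above a critical initial angular momentum. Here we determine the dynamics of the same Hamiltonian for large initial angular momentum $L$, with no restriction on the phonon number and at any fixed coupling strength. We prove that the exchange slows down but does not stop. The rotor follows $j(t)\simeq L(1-t/T_L)^{2/7}$, with an explicit $T_L\propto L^{7/2}$, and the bath acquires the rest. The whole distribution of $j$ converges in total variation to that of a golden-rule cascade with unrenormalized rates. Once $t$ exceeds $T_L$ by a fixed fraction, the rotor retains, in probability, only a bounded angular momentum. The exponents are set by the short-distance shape of the interaction. For a smooth Gaussian-type potential, $j$ stays frozen for longer than any power of $L$.

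## I. Introduction and motivations

Landau's criterion ties the friction on an object moving through a superfluid to the excitations that it can emit [1]. For a rotating molecule the relevant conserved quantity is angular momentum, and the standard description is the angulon Hamiltonian, in which a rigid rotor is coupled linearly to a Bose field [2]. Optical centrifuges now drive molecules in helium droplets into a strongly dissipative regime [3]. This raises the question of how much angular momentum a fast rotor gives to its environment, and how quickly.

Cappellaro, Bighin, Cherepanov and Lemeshko [4] studied this question with a time-dependent ansatz containing one phonon on top of a static polarization cloud. They followed the bath angular momentum $\boldsymbol\Lambda$ numerically and found that $\langle d\boldsymbol\Lambda^2/dt\rangle$ dies out quickly for $L>5$. They concluded that the exchange channel closes above a critical $L$. A rotor that really spins down must, however, emit a number of phonons of order $L$, which such an ansatz cannot accommodate.

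Repeated emission has been treated perturbatively. Will, Lausch and Fleischhauer [5] obtained a rotational cooling cascade in a condensate from a Born–Markov equation with one- and two-phonon rates. Schüler *et al.* [6] used golden-rule rates for a polar molecule radiating into the vacuum. Coquinot *et al.* [7] argued that a large level spacing makes the bath perturbative for a centrifuge-driven rotor, and computed its second-order self-energy. The standard rigorous derivations of Markovian relaxation assume a small coupling constant [8–10]. Normal-form methods show that fast degrees of freedom stay frozen for long times [11,12], but they only give lower bounds on the relaxation time.

In this paper we derive the entire spin-down from the unitary many-body dynamics, with error bounds, using $1/L$ as the only small parameter. The cascade equation that emerges is of the type used in Refs. [5,6]. What is new, to our knowledge, is the proof that it is asymptotically exact at every coupling strength and over the full relaxation time, together with the resulting law for $\langle\boldsymbol\Lambda^2\rangle$. It follows that the model of Ref. [4] has no critical angular momentum above which the transfer stops.

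The proof combines three known tools: the pull-through formula, a splitting of the field into two baths (cf. Ref. [13]), and a Schrieffer–Wolff expansion [14] carried to high order as in Ref. [12].

## II. The angulon framework beyond one phonon

We start from the laboratory-frame Hamiltonian [2,4], with $\hbar=1$,

$$
H_A=B\mathbf J^2+\sum_{k\lambda\mu}\omega_B(k)\,b^\dagger_{k\lambda\mu}b_{k\lambda\mu}+\sum_{k\lambda\mu}U_\lambda(k)\big[Y^*_{\lambda\mu}b^\dagger_{k\lambda\mu}+Y_{\lambda\mu}b_{k\lambda\mu}\big].\tag{1}
$$

Here $\sum_k=\int_0^\infty dk$, and $\omega_B$ is the Bogoliubov dispersion of bosons with mass $m$ and density $n$. The coupling is

$$
U_\lambda(k)=u_\lambda\sqrt{\frac{4nk^4}{m\,\omega_B(k)(2\lambda+1)}}\;I_\lambda(k),\qquad I_\lambda(k)=\int_0^\infty dr\,r^2\,\mathrm j_\lambda(kr)V_\lambda(r).\tag{2}
$$

We treat both sets of channels considered in Ref. [4], namely $\{0,1\}$ and $\{0,2\}$. The isotropic channel does not act on the rotor and carries no angular momentum. We drop it, and $\lambda\in\{1,2\}$ denotes the remaining channel.

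Let $y_a$, $a=1,\dots,2\lambda+1$, be real spherical harmonics normalized by $\sum_a y_a^2=1$. Labelling the modes by frequency gives

$$
H=B\mathbf J^2+H_B+V,\qquad V=\sum_a y_a\int_0^\infty d\omega\,\sqrt{\rho(\omega)}\,\big[b_a(\omega)+b_a^\dagger(\omega)\big],\tag{3}
$$

where $H_B=\sum_a\int\omega\,b_a^\dagger b_a\,d\omega$ and

$$
\rho(\omega)=\frac{2\lambda+1}{4\pi}\int dk\,U_\lambda^2(k)\,\delta\big(\omega-\omega_B(k)\big).\tag{4}
$$

Our standing assumption is that $\rho$ is three times continuously differentiable on $(0,\infty)$ and that, for some $p>1$ and $s>2$,

$$
|\omega^r\rho^{(r)}(\omega)|\le C\min(\omega^p,\omega^{-s}),\qquad r=0,\dots,3.\tag{5}
$$

For the sharp spin-down law we also assume

$$
\rho(\omega)=\rho_\infty\,\omega^{-s}\,[1+O(1/\omega)]\quad(\omega\to\infty),\qquad\rho_\infty>0.\tag{6}
$$

Neither condition restricts the strength of the coupling. The Gaussian $V_\lambda(r)=V_\lambda(0)e^{-r^2/2r_\lambda^2}$ of Ref. [4] satisfies both (App. A 1), with

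$$
p=2\lambda+3,\qquad s=\tfrac52,\qquad\rho_\infty=\frac{2nm\,u_\lambda^2V_\lambda(0)^2\kappa_\lambda^2}{\pi(2m)^{5/2}},\qquad\kappa_1=2,\quad\kappa_2=\frac{3\pi}{2}.\tag{7}
$$

The tail is algebraic, although $V_\lambda$ is Gaussian, because $V_\lambda(r)Y_{\lambda\mu}$ is discontinuous at the origin.

We allow two initial states,

$$
\Psi=W|LM\rangle|0\rangle,\qquad W=1\quad\text{or}\quad W=\exp\Big\{\sum_a y_a\int d\omega\,\frac{\sqrt\rho}{\omega}\,(b_a-b_a^\dagger)\Big\}.\tag{8}
$$

The first is the bare rotor. The second is the dressed state of Ref. [4], written in the laboratory frame. We set $\psi_t=e^{-iHt}\Psi$ and denote expectation values in $\psi_t$ by $\langle\cdot\rangle_t$.

Define $\hat j$ and $\hat\ell$ by $\mathbf J^2=\hat j(\hat j+1)$ and $\boldsymbol\Lambda^2=\hat\ell(\hat\ell+1)$. Let $\Pi_j$ project on $\hat j=j$, let $E_j=Bj(j+1)$, and let $N$ be the phonon number. Both initial states have total angular momentum $L$, which is conserved. The addition rules for angular momenta then give

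$$
|L-\hat j|\le\hat\ell\le\lambda N,\qquad|\hat\ell-L|\le\hat j.\tag{9}
$$

For $\lambda=2$ the parity of $j$ is conserved, so in both cases we work on the lattice $j\in L+\lambda\mathbb Z$.

Throughout, $0<\epsilon<1$ is arbitrary. Constants $C$ may depend on $B$, $\rho$, $\epsilon$ and the reduced time $\tau$ introduced below. They never depend on $L$, $K$, $t$ or the test function.

## III. Tracking angular-momentum dynamics through the whole spin-down

The golden-rule rate for the transition $j\to j-\lambda$ is

$$
\gamma_j=2\pi w_j\,\rho(E_j-E_{j-\lambda}),\qquad w_j=\big(C^{j-\lambda,0}_{j0,\lambda0}\big)^2.\tag{10}
$$

Explicitly, $w_j=j/(2j+1)$ for $\lambda=1$ and $w_j=3j(j-1)/[2(4j^2-1)]$ for $\lambda=2$. The large-$j$ limits are $w=1/2$ and $w=3/8$. These rates define a classical cascade $Z_t$ with generator

$$
\mathcal GF(j)=-\gamma_j\nabla F(j),\qquad\nabla F(j)=F(j)-F(j-\lambda).\tag{11}
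$$

It is not evident that this cascade describes the quantum dynamics. The rotor remains strongly coupled to low-frequency phonons, and the first corrections that they produce are of order $1/j$. This is much larger than $\gamma_j\lesssim j^{-s}$. The following result, proved in Apps. A and B, shows that these corrections do not accumulate. We write $\|\nabla F\|=\sup_j|\nabla F(j)|$.

**Theorem 1.** *Assume (5), and let $K$ be larger than a constant independent of $L$. For every $F$ that is constant on $j\le K$ and has $\|\nabla F\|<\infty$, and for all $0\le t_1\le t_2$,*

$$
\Big|\langle F(\hat j)\rangle_{t_2}-\langle F(\hat j)\rangle_{t_1}-\int_{t_1}^{t_2}\!dt\,\langle\mathcal GF(\hat j)\rangle_t\Big|\le C\|\nabla F\|\Big[\frac1K+\frac{t_2-t_1}{K^{s+1-\epsilon}}\Big].\tag{12}
$$

The error per unit time is smaller than the rate scale $K^{-s}$ by almost a full power of $K$. The bound holds for arbitrarily late $t_1$, however many phonons have already been emitted.

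Under assumption (6), the mean drift $dj/dt=-\lambda\gamma_j$ suggests the definitions

$$
T_L=\frac{(2\lambda B)^s\,L^{s+1}}{2\pi(s+1)\lambda w\rho_\infty},\qquad x(\tau)=\big[\max(1-\tau,0)\big]^{1/(s+1)}.\tag{13}
$$

Appendix C turns Eq. (12) into a description of the full distribution of $\hat j$.

**Theorem 2.** *Assume (5) and (6), and let $L$ be large.*

*(a) Fix $0<\tau<1$, and let $t=\tau T_L$ and $Z_0=L$. Then*

$$
\sum_j\big|\langle\Pi_j\rangle_t-\Pr(Z_t=j)\big|\le CL^{-1/2+\epsilon}.\tag{14}
$$

*As $L\to\infty$, the distribution of $[\hat j-Lx(\tau)]/\sqrt L$ converges to a centred Gaussian with variance*

$$
\sigma^2(\tau)=\lambda\,\frac{1-x^{2s+1}}{(2s+1)\,x^{2s}},\qquad x=x(\tau).\tag{15}
$$

*(b) Fix $\tau>1$. For all $t\ge\tau T_L$ and all $K\ge1$,*

$$
\sum_{j\ge K}\langle\Pi_j\rangle_t\le CK^{-1+\epsilon}.\tag{16}
$$

Since $C$ does not depend on $L$, part (b) says that the angular momentum left on the rotor is bounded in probability, however large it was initially.

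The observable of Ref. [4] is $\boldsymbol\Lambda^2$. It is not determined by $\hat j$, because the bath can also gain angular momentum by tilting the rotation axis. In App. D we show, by counting the emitted phonons, that this effect is subleading.

**Theorem 3.** *Assume (5) and (6) with $p>s$. For every fixed $\tau>0$,*

$$
\lim_{L\to\infty}\frac{\langle\boldsymbol\Lambda^2\rangle_{\tau T_L}}{L^2}=\big[1-x(\tau)\big]^2.\tag{17}
$$

*For $\tau<1$ one has, with probability tending to one at time $\tau T_L$,*

$$
0\le\hat\ell+\hat j-L\le L^{\beta+\epsilon},\qquad\beta=\frac{s+1}{p+1}.\tag{18}
$$

For the homonuclear model of Ref. [4], where $\lambda=2$, these results read

$$
\langle\boldsymbol\Lambda^2\rangle_t\simeq L^2\Big[1-\Big(1-\frac t{T_L}\Big)^{2/7}\Big]^2\quad(t\le T_L),\qquad T_L=\frac{8\,(8mB)^{5/2}\,L^{7/2}}{189\pi^2\,nm\,u_2^2V_2(0)^2}.\tag{19}
$$

The time $T_L$ depends neither on the range of the potential nor on the speed of sound, and it contains no dressing factor. Here $\beta=7/16<1/2$. Hence $\hat\ell$ has the same Gaussian fluctuations as $\hat j$, with variance $L(1-x^6)/(3x^5)$.

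Equation (19) shows in which sense the channel freezes. Averaged over a fixed interval of $\tau$ within $(0,1)$, the rate $\langle d\boldsymbol\Lambda^2/dt\rangle$ is positive and of order $L^2/T_L\propto L^{-3/2}$. It vanishes as $L\to\infty$, yet its time integral reaches $L^2$.

A one-phonon ansatz cannot reproduce this. In a state with at most one phonon on top of the static cloud, $\langle N^2\rangle$ is bounded independently of $L$ and $t$. By Eq. (9), so is $\langle\boldsymbol\Lambda^2\rangle$. Saturation is thus built into that ansatz, whereas the exact $\langle\boldsymbol\Lambda^2\rangle$ grows to $L^2$.

Much stronger freezing occurs if the potential is smooth. Assumption (5) alone implies, for large $L$ and all $t\ge0$ (App. C 1),

$$
\langle|\hat j-L|\rangle_t\le C\,(1+t\,L^{-s}).\tag{20}
$$

For $V_\lambda(r)\propto r^\lambda e^{-r^2/2r_\lambda^2}$ one has $I_\lambda(k)\propto k^\lambda e^{-k^2r_\lambda^2/2}$, and Eq. (5) holds for every $s$. The rotor then keeps $j=L+O(1)$ for longer than any power of $L$, at any coupling strength.

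## IV. Conclusions and perspectives

We have obtained the large-$L$ spin-down of the angulon without truncating the phonon space and without assuming weak coupling. In the model of Ref. [4], the critical angular momentum is replaced by a time scale $T_L\propto L^{7/2}$, after which the bath holds all but a bounded part of the initial angular momentum. The transfer is limited by the spectral density at the rotational transition frequency. Dressing by slower phonons changes neither the leading drift nor the leading fluctuations.

The results are asymptotic, and we have not estimated the constants, which depend on the coupling. They exclude a threshold above which the channel is closed, but they do not describe the transients seen near $L=5$ in Ref. [4]. They also concern the model (1), with a rigid rotor, frozen translation, linear coupling and zero temperature.

Two extensions would bring the theory closer to experiment. One is the roton spectrum of helium, whose van Hove singularities violate Eq. (5). The other is the sharp relaxation time for smooth potentials, where multiphonon emission may compete with the exponentially small one-phonon rate.

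## Data availability statement

The work is analytical. No data or code were generated.

## Appendix A: Technical details related to the bath – Uniform bounds

### 1. Derivation of Eq. (7)

For the Gaussian potential, formula 6.631.1 of Ref. [15] gives

$$
I_\lambda(k)=V_\lambda(0)\sqrt{\frac\pi2}\,r_\lambda^3\,\frac{\Gamma(\frac{\lambda+3}2)}{\Gamma(\lambda+\frac32)}\,\xi^{\lambda/2}\,{}_1F_1\Big(\frac{\lambda+3}2;\lambda+\frac32;-\xi\Big),\qquad\xi=\frac{k^2r_\lambda^2}{2}.
$$

By Eqs. (2) and (4), $\rho=nu_\lambda^2k^4I_\lambda^2/(\pi m\,\omega_B\omega_B')$. Near $\omega=0$ this is $\omega^{2\lambda+3}$ times an analytic function.

For large $\xi$ we use ${}_1F_1(a;b;-\xi)=\Gamma(b)\xi^{-a}[1+O(1/\xi)]/\Gamma(b-a)$. This holds in a complex sector around the positive axis [16], so it can be differentiated. It yields

$$
I_\lambda(k)=\kappa_\lambda V_\lambda(0)k^{-3}[1+O(k^{-2})],\qquad\kappa_\lambda=2\sqrt\pi\,\frac{\Gamma(\frac{\lambda+3}2)}{\Gamma(\frac\lambda2)}.
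$$

Together with $\omega_B=(k^2/2m)[1+O(k^{-2})]$, this proves Eqs. (5)–(7).

### 2. Slow and fast phonons

From now on we use units in which $B=1$. Fix a large $K$ and set

$$
\Omega=K^{1-\delta},\qquad\delta=\frac{\epsilon}{s+1}.
$$

Let $\chi(\omega)=\chi_0(\omega/\Omega)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes beyond $2$. Put $\rho_<=\chi\rho$ and $\rho_>=(1-\chi)\rho$.

We add an uncoupled copy $b'_a$ of the bath in its vacuum, which changes no observable. The combinations

$$
c_a=\sqrt\chi\,b_a+\sqrt{1-\chi}\,b_a',\qquad d_a=\sqrt{1-\chi}\,b_a-\sqrt\chi\,b'_a
$$

are two independent Bose fields. Let $H_c,H_d$ be their free energies and $N_c,N_d$ their number operators. Define

$$
c_{a,q}=\int d\omega\,\omega^q\sqrt{\rho_<}\,c_a(\omega),\qquad d_{a,0}=\int d\omega\,\sqrt{\rho_>}\,d_a(\omega).
$$

Then $H=H_<+H_d+V_>$, where

$$
H_<=\mathbf J^2+H_c+V_<,\qquad V_<=\sum_a y_a(c_{a,0}+c_{a,0}^\dagger),\qquad V_>=\sum_a y_a(d_{a,0}+d_{a,0}^\dagger).
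$$

The corresponding memory kernels are $\Phi_q(t)=\int\omega^q\rho_<e^{-i\omega t}d\omega$ and $\Phi_>(t)=\int\rho_>e^{-i\omega t}d\omega$. With $\|\cdot\|_1$ the $L^1(0,\infty)$ norm and $(q-1)_+=\max(q-1,0)$, they obey

$$
|\Phi_q(0)|+\|\Phi_q\|_1\le C_q\Omega^{(q-1)_+},\qquad\|\Phi_>\|_1\le C\Omega^{-s},\qquad\|t\Phi_>\|_1\le C\Omega^{-s-1}.\tag{A1}
$$

To see this, split each integrand into smooth pieces supported at $\omega\sim\nu$, with $\nu$ running over the powers of $2$. Suppose that a piece has $r$-th derivative at most $h_\nu\nu^{-r}$ for $r\le3$. Integration by parts bounds its transform by $Ch_\nu\nu(1+\nu t)^{-3}$.

For $\Phi_q$, Eq. (5) gives $h_\nu=C\nu^q\min(\nu^p,\nu^{-s})$ with $\nu\le4\Omega$. For $\Phi_>$ it gives $h_\nu=C\nu^{-s}$ with $\nu\ge\Omega/2$. Summing over $\nu$ and using $s>2$ proves Eq. (A1).

We also need a *truncated model*. Let $P$ project on $\hat j\ge K/2$, and set $H^P=PHP$ and $\psi_t^P=e^{-iH^Pt}P\Psi$. In this model $y_a$ stands for $Py_aP$.

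Both Hamiltonians are self-adjoint on the domain of $\mathbf J^2+H_B$, because $\sqrt\rho$ and $\sqrt{\rho/\omega}$ are square integrable. Both evolutions preserve the domain of every power of $N$, because each repeated commutator of $N$ with $V$ is bounded by $C\sqrt{N+1}$. The initial states lie in all these domains (see App. A 4). This justifies the differentiations below.

### 3. Field moments at arbitrary times

Let $o$ be one of the operators $c_{a,q}$ or $d_{a,0}$, and let $\Phi$ be its kernel. Let $o^{(t)}$ be the same operator with an extra factor $e^{-i\omega t}$ under the integral. Integrating the Heisenberg equation gives the pull-through formula

$$
o\,e^{-iHt}=e^{-iHt}o^{(t)}-i\int_0^tdt'\,\Phi(t')\,e^{-iHt'}y_a\,e^{-iH(t-t')}.\tag{A2}
$$

For the bare state, $o^{(t)}\Psi=0$. For the dressed state, $b_a(\omega)\Psi=-\omega^{-1}\sqrt\rho\,y_a\Psi$, and therefore

$$
o^{(t)}\Psi=-i\Big(\int_t^\infty\Phi(t')\,dt'\Big)y_a\Psi.\tag{A3}
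$$

Now apply Eq. (A2) to each factor of a product $o_1\cdots o_r\psi_t$ in turn. Each factor either becomes an insertion of $y_a$ with weight $\Phi(t')dt'$, $0<t'<t$, or reaches the initial state, where Eq. (A3) applies. The insertions commute with the remaining annihilation operators and have norm at most one. Hence

$$
\|o_1\cdots o_r\psi_t\|\le\prod_{i=1}^r\|\Phi^{(i)}\|_1\qquad\text{for all }t\ge0,\tag{A4}
$$

where $\Phi^{(i)}$ is the kernel of $o_i$. The same proof applies to $\psi_t^P$.

Since $\int\rho<\infty$, Eq. (A4) and the commutation relations also give, in both models,

$$
\big\|(c_{a,0}+d_{a,0}+\mathrm{h.c.})\,\psi_t\big\|\le C.\tag{A5}
$$

### 4. The rotor cannot speed up

In the state $\Psi$, the number $N$ is either zero or Poisson distributed with mean $\int\rho/\omega^2<\infty$. Moreover $\|H_B\Psi\|\le C$. Equation (9) then gives $\|(\hat j-L)\Psi\|\le C$ and, for $L\ge1$, $\|(H-E_L)\Psi\|\le CL$.

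The last norm is conserved. By Eq. (A5), it follows that $\|(\mathbf J^2+H_B-E_L)\psi_t\|\le CL$. Since $H_B\ge0$ commutes with $\hat j$, and $E_j-E_L\ge2L(j-L)$ for $j\ge L$, we obtain

$$
\|(\hat j-L)_+\psi_t\|\le C\qquad\text{for all }t\ge0.\tag{A6}
$$

## Appendix B: Dressed observables – Deriving the master equation

### 1. Power counting

Consider normally ordered monomials in $c_{a,q}^\dagger$ and $c_{a,q}$, multiplied by a bounded rotor operator $A$ and by a product of moments $\mu_q=\Phi_q(0)$. The *weight* of such a term is the sum of all its indices $q$, including those of the moments.

We write $X\in\mathcal P(\alpha,q)$ if $X$ is a sum of such terms with weight at most $q$ and $\|A\|\le C\alpha$. The number of terms, their degrees and the amount by which $A$ changes $j$ must be bounded independently of $K$.

The relations $[c_{a,q},c^\dagger_{a',q'}]=\delta_{aa'}\mu_{q+q'}$ and $[H_c,c_{a,q}]=-c_{a,q+1}$ imply

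$$
\mathcal P(\alpha,q)\,\mathcal P(\alpha',q')\subset\mathcal P(\alpha\alpha',q+q'),\qquad[H_c,\mathcal P(\alpha,q)]\subset\mathcal P(\alpha,q+1).\tag{B1}
$$

Let $\psi$ and $\psi'$ each be either $\psi_t$ or $\psi_t^P$. Moving the creation operators onto the bra and using Eqs. (A1) and (A4), we find for $X\in\mathcal P(\alpha,q)$

$$
|\langle\psi,X\psi'\rangle|\le C\alpha\,\Omega^{(q-1)_+},\qquad|\langle\psi,X(d_{a,0}+d_{a,0}^\dagger)\psi'\rangle|\le C\alpha\,\Omega^{(q-1)_+}\,\Omega^{-s}.\tag{B2}
$$

### 2. Eliminating the slow phonons

We work first in the truncated model, where $|E_j-E_{j'}|\ge K$ for $j\ne j'$. Introduce the formal series $H(z)=\mathbf J^2+z(H_c+V_<)$ and $S=\sum_{r\ge1}z^rS_r$. The coefficient of $z^r$ in $e^SH(z)e^{-S}$ is

$$
[S_r,\mathbf J^2]+G_r+\delta_{r1}H_c,
$$

where $G_1=V_<$ and $G_r$ involves only $S_1,\dots,S_{r-1}$. We make this coefficient diagonal in $j$ by choosing

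$$
S_r=\sum_{j\ne j'}\frac{\Pi_jG_r\Pi_{j'}}{E_j-E_{j'}}.\tag{B3}
$$

Then $[S_r,\mathbf J^2]$ is minus the off-diagonal part of $G_r$. We claim that

$$
G_r\in\mathcal P(K^{1-r},r-1),\qquad S_r\in\mathcal P(K^{-r},r-1).\tag{B4}
$$

The second statement follows from the first. Indeed, only boundedly many values of $j-j'$ occur, and for each of them the operator norm is the supremum of the norms of the blocks.

The first statement is clear for $r=1$. For $r\ge2$, $G_r$ is a linear combination of nested commutators $[S_{r_1},\dots,[S_{r_k},O]\dots]$ of two kinds:

- $O=\mathbf J^2$, with $k\ge2$ and $\sum r_i=r$. The innermost commutator lies in $\mathcal P(K^{1-r_k},r_k-1)$.
- $O=H_c+V_<$, with $k\ge1$ and $\sum r_i=r-1$.

In both cases Eq. (B1) and the induction hypothesis place the term in $\mathcal P(K^{1-r},r-k)$. This proves Eq. (B4).

For a function $F$ with $\|\nabla F\|<\infty$, expand $e^{-S}F(\hat j)e^S=F(\hat j)+\sum_{r\ge1}z^rF^{(r)}$. The innermost commutator in each term of $F^{(r)}$ multiplies a block of some $S_{r'}$ by $F(j')-F(j)$, with $|j-j'|\le C$. Therefore

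$$
F^{(r)}\in\mathcal P(\|\nabla F\|K^{-r},r-1).
$$

Choose an integer $R$ with $(R-1)\delta\ge s+1$, and define

$$
\tilde F=F(\hat j)+X_F,\qquad X_F=\sum_{r=1}^RF^{(r)}.
$$

The full series commutes with $H(z)$ order by order. The commutator with the truncated series therefore telescopes:

$$
[H_<,\tilde F]=[H_c+V_<,F^{(R)}]\in\mathcal P(\|\nabla F\|K^{-R},R).
$$

Also $[V_>,X_F]=\sum_a[y_a,X_F](d_{a,0}+d_{a,0}^\dagger)$. Equation (B2) now bounds the matrix elements between any two of our states:

$$
|\langle X_F\rangle|\le\frac{C\|\nabla F\|}K,\qquad|\langle[H_<,\tilde F]\rangle|\le\frac{C\|\nabla F\|}{K^{s+2}},\qquad|\langle[V_>,X_F]\rangle|\le\frac{C\|\nabla F\|}{K\Omega^s}.\tag{B5}
$$

Suppose now that $F$ is constant on $j\le K$. Then all coefficients of $X_F$ are supported on $j\ge K-C$. For large $K$ the projectors $P$ can be dropped from the commutators above, so Eq. (B5) holds for the original model as well.

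### 3. Emission of fast phonons

Let $y_a^0(t)=e^{i\mathbf J^2t}y_ae^{-i\mathbf J^2t}$. Duhamel's formula gives, for $0\le t'\le t$,

$$
e^{-iHt'}y_a\psi_{t-t'}-y_a^0(-t')\psi_t=-i\int_0^{t'}dv\,e^{-iHv}\,[V,y_a^0(v-t')]\,\psi_{t-v}.
$$

By Eq. (A5), the right side has norm at most $Ct'$. Inserting this into Eq. (A2) and using Eqs. (A1) and (A3), we obtain

$$
\|(d_{a,0}-D_a)\psi_t\|\le C\Omega^{-s-1}+2\int_t^\infty|\Phi_>(t')|\,dt'.\tag{B6}
$$

Here $D_a$ acts on the rotor alone:

$$
D_a=-i\sum_{j,j'}\hat\Phi(E_j-E_{j'})\,\Pi_{j'}y_a\Pi_j,\qquad\hat\Phi(\nu)=\int_0^\infty\Phi_>(t)e^{i\nu t}dt.
$$

We have $\mathrm{Re}\,\hat\Phi(\nu)=\pi\rho_>(\nu)$, which vanishes for $\nu\le0$.

The term of $i[H,\tilde F]$ not covered by Eq. (B5) has expectation

$$
\langle i[V_>,F(\hat j)]\rangle_t=2\,\mathrm{Re}\sum_a\big\langle i[y_a,F(\hat j)]\,d_{a,0}\big\rangle_t.
$$

We replace $d_{a,0}$ by $D_a$, at the cost of $C\|\nabla F\|$ times the right side of Eq. (B6).

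The operator $\sum_ai[y_a,F]D_a$ is invariant under rotations. Each $j$ occurs only once in the rotor space, so by Schur's lemma this operator is a function of $\hat j$. No secular approximation is needed. Using $\sum_a\Pi_jy_a\Pi_{j'}y_a\Pi_j=(C^{j'0}_{j0,\lambda0})^2\Pi_j$ [17], we find that twice its real part is

$$
2\pi\sum_{j'}\big(C^{j'0}_{j0,\lambda0}\big)^2\rho_>(E_j-E_{j'})\,[F(j')-F(j)].\tag{B7}
$$

Only $j'=j-\lambda$ contributes. In every nonzero term $E_j-E_{j-\lambda}\ge K\ge2\Omega$, so that $\rho_>=\rho$. Thus Eq. (B7) equals $\mathcal GF(j)$. In the truncated model the same calculation applies to any $F$ with $\|\nabla F\|<\infty$, with $\gamma_j$ replaced by $\gamma_j^P=\gamma_j\mathbf 1[j-\lambda\ge K/2]$.

Finally we integrate $d\langle\tilde F\rangle_t/dt$, allowing $F$ to depend on time. Since $F\mapsto X_F$ is linear, the time dependence adds the term $\langle X_{\partial_tF}\rangle_t$. The last term of Eq. (B6) has time integral at most $C\Omega^{-s-1}\le C/K$. With $\Omega^{-s-1}=K^{-s-1+\epsilon}$, we arrive at

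$$
\begin{aligned}
&\Big|\langle F_{t_2}\rangle_{t_2}-\langle F_{t_1}\rangle_{t_1}-\int_{t_1}^{t_2}dt\,\langle\partial_tF_t+\mathcal GF_t\rangle_t\Big|\\
&\qquad\le\frac CK\sup_t\|\nabla F_t\|+C\int_{t_1}^{t_2}dt\,\Big[\frac{\|\nabla F_t\|}{K^{s+1-\epsilon}}+\frac{\|\nabla\partial_tF_t\|}K\Big].
\end{aligned}\tag{B8}
$$

This holds in both models and contains Theorem 1.

## Appendix C: The cascade – Long-time estimates

### 1. Derivation of Eq. (20)

Equation (5) implies $\gamma_j\le Cj^{-s}$ and $|\nabla\gamma_j|\le Cj^{-s-1}$. Apply Theorem 1 with $K=L/2$ and $F(j)=\min[(L-j)_+,L/2]$. This gives $\langle F\rangle_t\le C(1+tL^{-s})$. Since $(L-j)_+\le2F(j)$, Eq. (20) follows with the help of Eq. (A6).

### 2. Comparison with the classical process

Let $f$ be bounded and constant on $j\le K$. The cascade only moves downwards, so $f_v=e^{v\mathcal G}f$ is also constant there. Its gradient $g_v=\nabla f_v$ satisfies

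$$
\partial_vg_v(j)=\mathcal Gg_v(j)+(\gamma_{j-\lambda}-\gamma_j)\,g_v(j-\lambda).
$$

The semigroup contracts the supremum norm, so Gronwall's inequality gives $\|\nabla f_v\|\le e^{CvK^{-s-1}}\|\nabla f\|$. Also $\|\nabla\partial_vf_v\|\le CK^{-s}\|\nabla f_v\|$.

Inserting $F_t=f_{t_2-t}$ into Eq. (B8), we obtain in both models

$$
\big|\langle f\rangle_{t+v}-\langle e^{v\mathcal G}f\rangle_t\big|\le CK^\epsilon\|\nabla f\|,\tag{C1}
$$

whenever $v$ is at most a fixed multiple of $K^{s+1}$.

From now on assume Eq. (6). The passage time of the cascade from $j_0$ to $j$ is a sum of independent exponential variables with means

$$
\gamma_i^{-1}=\lambda(s+1)\frac{T_i}{i}\,[1+O(1/i)].
$$

When $j$ is at least a fixed fraction of $j_0$, its mean and variance are

$$
T_{j_0}-T_j+O(j_0^s),\qquad\frac{\lambda(s+1)^2}{2s+1}\Big(\frac{T_{j_0}^2}{j_0}-\frac{T_j^2}{j}\Big)+O(j_0^{2s}).\tag{C2}
$$

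By Chebyshev's inequality, a deviation from the mean by a fixed fraction of $T_{j_0}$ has probability $O(1/j_0)$.

Lyapunov's central limit theorem also applies to the passage time. The event $Z_t\le j$ means that the passage time to $j$ is at most $t$. Dividing the variance by $(dT_j/dj)^2$ at $j=Lx(\tau)$ therefore shows that $[Z_{\tau T_L}-Lx(\tau)]/\sqrt L$ tends to the Gaussian with variance (15).

### 3. Derivation of Eq. (14)

Take $K=Lx(\tau)/4$, and let $|f|\le1$ be constant on $j\le K$. Rates with $j\le K$ do not affect $f_v$, so we may set them to zero. Let $\bar\gamma\le CL^{-s}$ be the largest remaining rate.

The function $f_v$ is the average of $(1+\mathcal G/\bar\gamma)^rf$ over a Poisson variable $r$ with mean $\bar\gamma v$. Each of these functions is bounded by one. Differentiating the Poisson weights gives

$$
|\partial_vf_v|\le\frac{\mathbb E|r-\bar\gamma v|}{v}\le\sqrt{\bar\gamma/v}.
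$$

On the other hand, $\partial_vf_v=-\gamma_j\nabla f_v$, and $\gamma_j\ge L^{-s}/C$ for $K<j\le3L$. Together with $|\nabla f_v|\le2$, this yields

$$
|\nabla f_v(j)|\le C(1+vL^{-s})^{-1/2}\qquad(j\le3L).\tag{C3}
$$

We use Eq. (B8) on $[0,t]$, with $t=\tau T_L$ and $F_{t'}(j)=f_{t-t'}(\min(j,3L))$. There are three contributions.

- The function $\partial_{t'}F+\mathcal GF$ vanishes for $j\le3L$ and is $O(L^{-s})$ elsewhere. By Eq. (A6), $j>3L$ has probability $O(L^{-2})$, so this term contributes $O(1/L)$.
- By Eq. (C3), the right side of Eq. (B8) is at most $CL^{-1}+CL^{-s-1+\epsilon}\int_0^t(1+vL^{-s})^{-1/2}dv\le CL^{-1/2+\epsilon}$.
- Since $\langle|\hat j-L|\rangle_0\le C$, Eq. (C3) gives $\langle F_0\rangle_0=f_t(L)+O(L^{-1/2})$.

Also $\langle F_t\rangle_t=\langle f\rangle_t+O(L^{-2})$. Hence

$$
|\langle f\rangle_t-\mathbb Ef(Z_t)|\le CL^{-1/2+\epsilon}.
$$

First choose $f$ to be the sign of $\langle\Pi_j\rangle_t-\Pr(Z_t=j)$ for $j>K$ and zero otherwise. Then choose $f=\mathbf 1[j\le K]$, and use $\Pr(Z_t\le K)=O(1/L)$. The two bounds together prove Eq. (14), which transfers the Gaussian limit to $\hat j$.

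### 4. Derivation of Eq. (16)

Let $\theta_K(j)$ equal $0$ for $j\le K$ and $1$ for $j\ge2K$, with linear interpolation in between. Set $t_K=2T_{4K}$.

By Eq. (C2), a cascade that starts at $j\le4K$ is at or below $K$ at time $t_K$, except with probability $C/K$. Thus $e^{t_K\mathcal G}\theta_K\le\theta_{2K}+C/K$. Equation (C1) then gives, for large $K$ and all $t$,

$$
\langle\theta_K\rangle_{t+t_K}\le\langle\theta_{2K}\rangle_t+CK^{-1+\epsilon}.\tag{C4}
$$

Choose $1<\tau'<\tau$. Choose $\eta>0$ so small that $(1+\eta)^{s+1}<\tau'$ and $\sum_{i\ge1}t_{\eta L/2^i}\le(\tau-\tau')T_L$.

Let $t\ge\tau'T_L$. By Eq. (A6), at time $t-\tau'T_L$ we have $j\le(1+\eta)L$, except with probability $CL^{-2}$. Equations (C1) and (C2) over the next interval $\tau'T_L$ give $\langle\theta_{\eta L/2}\rangle_t\le CL^{-1+\epsilon}$. As $\theta_K$ decreases with $K$, we obtain

$$
\langle\theta_K\rangle_t\le CK^{-1+\epsilon}\qquad(K\ge\eta L/2,\quad t\ge\tau'T_L),\tag{C5}
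$$

where Eq. (A6) covers the range $K>2L$.

For smaller $K$ and $t\ge\tau T_L$, iterate Eq. (C4) until $2^rK\in[\eta L/2,\eta L)$. This uses a time of at most $(\tau-\tau')T_L$, so Eq. (C5) applies at the end. The errors form a geometric series bounded by $CK^{-1+\epsilon}$. Bounded values of $K$ are absorbed into $C$. This proves Eq. (16).

For later use, Eqs. (C1) and (C2) applied to $\theta_{\eta L}$, for arbitrarily small fixed $\eta$, show that $\hat j/L\to0$ in probability also at $t=T_L$.

## Appendix D: Bath angular momentum – Counting the emitted phonons

Fix $\tau<1$, set $K=Lx(\tau)/8$, and consider $t\le\tau T_L$. Since $\epsilon$ is arbitrary, we absorb fixed multiples of it into $\epsilon$.

### 1. Reduction to the truncated model

Let $Q$ project on $\hat j\le3K$. Applying Eqs. (C1) and (C2) to $1-\theta_{3K}$ in both models gives

$$
\|Q\psi_t\|^2+\|Q\psi_t^P\|^2\le CL^{-1+\epsilon}.\tag{D1}
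$$

Consider the overlap $\mathcal O(t)=\langle\psi_t^P,\tilde\theta_K\psi_t\rangle$. The dressed operator $\tilde\theta_K$ is supported on $j\ge K-C$, where $H$ and $H^P$ agree. Hence $\dot{\mathcal O}=\langle\psi_t^P,i[H,\tilde\theta_K]\psi_t\rangle$.

By Eq. (B5), every term of this commutator other than $[V_>,\theta_K]$ contributes $O(K^{-2}\Omega^{-s})$. For the remaining term, note that $[y_a,\theta_K]=Q[y_a,\theta_K]Q$ has norm at most $C/K$. Equation (A4) then bounds its contribution by

$$
CK^{-1}\Omega^{-s}\big(\|Q\psi_t\|+\|Q\psi_t^P\|\big).
$$

Integrating in time gives $|\mathcal O(t)-\mathcal O(0)|\le CL^{-1/2+\epsilon}$.

By Eqs. (B5) and (D1), $\mathcal O(t)$ differs from $\langle\psi_t^P,\psi_t\rangle$ by $O(L^{-1+\epsilon})$. Initially $\langle\psi_0^P,\psi_0\rangle=\|P\Psi\|^2=1-O(L^{-2})$. Therefore

$$
\|\psi_t-\psi_t^P\|^2\le CL^{-1/2+\epsilon}.\tag{D2}
$$

In the next two subsections, all operators and expectation values refer to the truncated model.

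### 2. Fast phonons

We have $d\langle N_d\rangle_t/dt=2\,\mathrm{Re}\sum_a\langle iy_ad_{a,0}\rangle_t$. The calculation leading to Eq. (B7) gives $\langle\gamma^P_{\hat j}\rangle_t$ for this rate, with an error bounded by a constant times the right side of Eq. (B6).

Equation (B8) with $F(j)=j$ gives the rate $-\lambda\langle\gamma^P_{\hat j}\rangle_t$ for $\langle\hat j\rangle_t$. The two rates cancel in the combination $\hat j+\lambda N_d$, so

$$
\langle\hat j+\lambda N_d\rangle_t\le L+CL^\epsilon.\tag{D3}
$$

### 3. Slow phonons

Apply the dressing of App. B 2 to $E(\hat j)=\mathbf J^2$. The innermost commutators $[S_r,\mathbf J^2]$ are controlled by Eq. (B4), so $E^{(r)}\in\mathcal P(K^{1-r},r-1)$. The first correction $E^{(1)}$ is the off-diagonal part of $V_<$. Hence

$$
H_{\rm slow}\equiv H_<-\tilde E=H_c+\sum_a\bar y_a(c_{a,0}+c_{a,0}^\dagger)-\sum_{r=2}^RE^{(r)},\qquad\bar y_a=\sum_j\Pi_jy_a\Pi_j.\tag{D4}
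$$

We claim that $\|[y_a,\bar y_{a'}]\|\le C/K$. For $\lambda=1$ we have $\bar y_a=0$. For $\lambda=2$, the Wigner–Eckart theorem [17] expresses $\bar y_a$ as a fixed linear combination of the operators

$$
\frac{J_iJ_k+J_kJ_i-\frac23\delta_{ik}\mathbf J^2}{(2\hat j-1)(2\hat j+3)}.
$$

The commutator $[y_a,J_i]$ is a combination of harmonics, so commuting $y_a$ with the numerator gives $O(j)$. The inverse denominator is $O(j^{-2})$ and changes by $O(j^{-3})$ under $j\to j\pm2$. This proves the claim.

Now

$$
[H^P,H_{\rm slow}]=-[H_c+V_<,E^{(R)}]+\sum_a[y_a,H_{\rm slow}](d_{a,0}+d_{a,0}^\dagger).
$$

By Eq. (B2), the first term has expectation $O(K^{-s-1})$. In the second, $H_c$ drops out. The claim and Eq. (B2) bound the rest by $CK^{-1}\Omega^{-s}$. Since $\langle H_{\rm slow}-H_c\rangle_t=O(1)$ and $\langle H_c\rangle_0\le C$, integration in time gives

$$
\langle H_c\rangle_t\le CL^\epsilon.\tag{D5}
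$$

Slow phonons with frequency above $\omega_0=L^{-\beta}$ therefore number at most $CL^{\beta+\epsilon}$ on average.

For those below $\omega_0$, let $y_a(t')$ denote the Heisenberg operator. The pull-through formula at fixed frequency gives

$$
\|c_a(\omega)\psi_t^P\|\le\frac{\sqrt{\rho}}{\omega}+\sqrt{\rho}\,\Big\|\int_0^tdt'\,e^{i\omega t'}y_a(t')P\Psi\Big\|.
$$

By Plancherel's theorem, the square of the last norm has frequency integral at most $2\pi t$. With $\rho\le C\omega_0^p$ on this range, the mean number of these phonons is at most $C(1+\omega_0^pt)\le CL^\beta$. Altogether,

$$
\langle N_c\rangle_t\le CL^{\beta+\epsilon}.\tag{D6}
$$

### 4. Derivation of Eqs. (17) and (18)

The truncated model also conserves total angular momentum. Equation (9) thus gives

$$
0\le\hat\ell+\hat j-L\le\hat j+\lambda(N_c+N_d)-L.
$$

By Eqs. (D3) and (D6), the right side has mean at most $CL^{\beta+\epsilon}$ in $\psi_t^P$. Markov's inequality, with a slightly larger $\epsilon$, proves Eq. (18) for $\psi_t^P$. Equation (D2) transfers it to $\psi_t$.

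Since $\beta<1$, Eq. (18) and Theorem 2(a) show that $\hat\ell/L\to1-x(\tau)$ in probability for $\tau<1$. For $\tau\ge1$, the same conclusion follows from $|\hat\ell-L|\le\hat j$ and App. C 4.

Finally, $\hat\ell\le2L+(\hat j-L)_+$. Equation (A6) therefore upgrades convergence in probability to convergence of the second moment. This proves Eq. (17).
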